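# Colouring outerstring graphs from their neighbourhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the chromatic number of an outerstring graph with clique number $\omega$ is at most $O(\omega^{10})$ times the largest chromatic number of a vertex neighbourhood. Consequently, outerstring graphs satisfy $\chi\le 2^{O(\omega\log\omega)}$. The best previous bounds were doubly exponential, even for grounded segments. We also extend the polynomial $\chi$-boundedness of grounded L-graphs to grounded staircases with any fixed number of bends, and construct grounded segment graphs with $\chi\ge\omega^{1.32}$.

## 1. Introduction

A *grounded curve* is a simple curve in the closed upper half-plane that meets the horizontal axis exactly at its initial point, its *base*. *Outerstring graphs* are the intersection graphs of finite families of grounded curves. For a graph $G$, put
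$$\xi(G)=\max\bigl(1,\ \max_v\chi(G[N(v)])\bigr).$$

**Previous results.** Rok and Walczak [7] proved that outerstring graphs satisfy
$$\chi\le 2^{O(\omega4^\omega)}\,\xi^{\,2^{\omega-1}-1},\qquad\text{and hence}\qquad \chi\le 2^{O(2^{\omega(\omega-1)/2})}.$$
To our knowledge this has not been improved; see also [4]. For curves that pairwise intersect at most once, including grounded segments, the best bound is $2^{O(2^\omega)}$, due to Lasoń, Micek, Pawlik and Walczak [6].

Polynomial bounds are known for special subclasses. Davies and McCarty [3] obtained them for circle graphs and interval filament graphs by introducing the *pillar* method. Davies, Krawczyk, McCarty and Walczak [2] extended the method to grounded L-graphs. They asked how far it can be pushed, and identified the definition of suitable pillars as the major roadblock.

**New results.** We make a version of the method work for all outerstring graphs.

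**Theorem 1.** There is an absolute constant $C$ such that the vertices of every outerstring graph with clique number $\omega$ can be partitioned into at most $C\omega^{10}$ classes with the following property: every component of every class is a single vertex or lies in the neighbourhood of a vertex. In particular,
$$\chi\le C\,\omega^{10}\,\xi .$$

The factor must grow with $\omega$, since circle graphs have $\xi\le\omega$ and can have $\chi=\Omega(\omega\log\omega)$ (see [1]). As neighbourhoods have smaller clique number, induction immediately gives the following.

**Theorem 2.** Every outerstring graph satisfies $\chi\le C^\omega(\omega!)^{10}=2^{O(\omega\log\omega)}$.

Theorem 1 gives a polynomial bound whenever neighbourhoods have one. A *grounded $k$-staircase* is a grounded curve consisting of at most $k$ segments, directed alternately up and to the right. The case $k=2$ is that of grounded L-shapes. We take staircases in general position: corners and endpoints of different staircases share no coordinate, except for the height $0$ of the bases.

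**Theorem 3.** Intersection graphs of grounded $k$-staircases satisfy $\chi=O_k(\omega^{12(k-1)})$.

We do not settle the conjecture of [2] that grounded segment graphs are polynomially $\chi$-bounded. Besides improving the upper bound, we improve the lower bound $\Omega(\omega\log\omega)$ recorded there.

**Proposition 4.** For every power of two $\omega$, some grounded segment graph has clique number $\omega$ and $\chi\ge\omega^{\log_2(5/2)}$.

The reuse of palettes and the binary splitting along pillars come from [2,3]. Our chains are the skeletons of [7], and Lemma 7 plays a role similar to its bracket systems. The main new ingredient is the procedure in Section 6, which colours in advance the curves that run parallel to already coloured ones.

## 2. Preliminaries

Fix a finite family $\mathcal G$ of grounded curves with clique number at most $\omega$, where $\omega\ge2$. As usual, we may assume that the bases are distinct [7]. Until Section 7, all families are subfamilies of $\mathcal G$.

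Curves are ordered by their bases, and $A<B$ means that every curve of $A$ precedes every curve of $B$. Distinct intersecting curves are *adjacent*. The set of curves adjacent to some member of $X$ is $N(X)$.

Let $\kappa(F)$ be the least number of classes in a partition of $F$ such that every component of every class is a single curve or lies in $N(v)$ for some $v\in\mathcal G$. The function $\kappa$ is monotone and subadditive. On a union of families with no adjacencies between them, it equals the maximum of its values on those families. Also $\kappa(N(X))\le|X|$. We must prove that $\kappa(\mathcal G)=O(\omega^{10})$.

We use one standard consequence of the Jordan curve theorem.

**Crossing fact.** If $a<b<c<d$ are points of the axis, then a path-connected subset of the half-plane containing $a,c$ meets every such subset containing $b,d$.

Fix a point $o$ of the axis to the left of all bases. A *wall* is a compact path-connected subset $T$ of the half-plane that contains $o$. For a curve $c$, let $c^T$ be its initial part strictly before its first point in $T$. Thus $c^T=c$ if $c$ avoids $T$. If $c$ meets $T$, we call $c^T$ its *stem*. A *chain* for $T$ is a family of curves that meet $T$ and have pairwise disjoint stems. It remains a chain for every larger wall.

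**Lemma 5.** Let $T$ be a wall.

1. If $a<b<c$ are curves, $b$ meets $T$, and $a^T\cap c^T\neq\emptyset$, then $b^T$ meets $a^T$ or $c^T$.
2. Any family of curves meeting $T$ can be partitioned into $\omega$ chains, some possibly empty.
3. If a connected family avoids $T$, then no base contained in $T$ lies between two of its bases.

*Proof.* For (1), apply the crossing fact to $a^T\cup c^T$ and $T\cup b^T$. By (1), the relation "$a<c$ and the stems are disjoint" is a partial order on the curves meeting $T$. Its antichains are cliques, so Dilworth's theorem gives (2). For (3), apply (1) with an empty stem. ∎

## 3. Curves arriving from one side

If a curve $h\notin A$ has a neighbour in a family $A$, fix a curve $s_A(h)\in A$ containing the first point of $h$ in $\bigcup A$.

**Lemma 6.** Let $A<B$, where every curve of $B$ has a neighbour in $A$. There is $Z\subseteq A\cup B$ with $|Z|\le2\omega$ such that every curve $y$ with $A<y<B$ that is adjacent to some $s_A(h)$, $h\in B$, belongs to $N(Z)$.

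*Proof.* For $h\in B$, let $h^-$ be the part of $h$ strictly before its first point in $\bigcup A$. The set $\gamma(h)=h^-\cup s_A(h)$ is compact and path-connected. For each $y$ in the statement, let $\alpha_y$ be its initial arc up to its first point $q_y$ in $\bigcup_{h\in B}\gamma(h)$.

Let $Z_1$ consist of the curves $s_A(h)$ containing some $q_y$. Let $Z_2$ consist of the curves $h\in B$ for which $h^-$ contains some $q_y$. It suffices to show that both are cliques.

Take $s<s'$ in $Z_1$, with $q_y\in s$ and $s'=s_A(h')$. Since $s<s'<y<h'$, the set $\gamma(h')$ meets $s\cup\alpha_y$. By the choice of $q_y$, it meets $s$. As $h'^-$ avoids $\bigcup A$, the curve $s'$ meets $s$.

Take $h<h'$ in $Z_2$, with $q_y\in h'^-$. Since $s_A(h)<y<h<h'$, the set $\gamma(h)$ meets $\alpha_y\cup h'^-$, and hence meets $h'^-$. As $s_A(h)$ avoids $h'^-$, the curve $h$ meets $h'$. ∎

**Lemma 7.** Let $A_1<\dots<A_{\omega+1}<U$ be families, and let $A=\bigcup_i A_i$. There are a set $X\subseteq A\cup U$ with $|X|\le8\omega^3$ and curves $p_1<\dots<p_m$ in $X\cap U$, where $0\le m\le\omega$, such that:

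1. every curve of $X\cap U$ has a neighbour in $X\cap A$;
2. for $1\le i\le m+1$, no $y\in U\setminus N(X)$ with $p_{i-1}<y<p_i$ has a neighbour in $A_i$.

Here $p_0=-\infty$ and $p_{m+1}=+\infty$. The mirror-image statement also holds.

*Proof.* Let $U'=U\cap N(A)$. For $p\in U'$, put
$$S(p)=\{s_{A_j}(h):\ 1\le j\le\omega+1,\ h\in U\cap N(A_j),\ h\ge p\}.$$
By Lemma 6, there is $Z(p)\subseteq A\cup U'$ of size at most $2\omega(\omega+1)$ such that every $y\in U\cap N(S(p))$ with $y<p$ belongs to $N(Z(p))$. For $h\in U'$, let $r(h)$ be the last $p\in U'$ such that either $p=h$, or $p>h$ and $h\in N(S(p))$.

We choose $h_i,s_i,p_i$ for $i=1,2,\dots$ as follows. Call $h\in U\cap N(A_i)$ *$i$-eligible* if $h>p_{i-1}$ and $h$ is adjacent to no $h_l$ or $s_l$ with $l<i$. If there is no such curve, stop with $m=i-1$. Otherwise choose an $i$-eligible $h_i$ minimizing $r(h_i)$, and put $s_i=s_{A_i}(h_i)$ and $p_i=r(h_i)$.

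For $i<j$ we have $s_i<s_j<h_i<h_j$, so $s_i\cup h_i$ meets $s_j\cup h_j$. By eligibility, $h_j$ avoids $s_i\cup h_i$. Since $h_j>r(h_i)$, the curve $h_i$ avoids $s_j$. Thus the $s_i$ form a clique, and the process stops with $m\le\omega$.

Let $X$ contain $h_i,s_i,p_i$ and $Z(p_i)$ for all $i\le m$, together with a neighbour in $A$ of each of these curves that lies in $U$. Then (1) holds, and
$$|X|\le2\omega\bigl(3+2\omega(\omega+1)\bigr)\le8\omega^3.$$

A curve $y$ violating (2) is $i$-eligible, so $i\le m$ and $r(y)\ge p_i>y$. Hence $y$ has a neighbour in $S(r(y))\subseteq S(p_i)$. Then $y\in N(Z(p_i))$, a contradiction. ∎

## 4. Reduction to curves crossing a chain

The following is proved in Section 6.

**Proposition 8.** Let $S$ be a chain for a wall $T_0$. If every curve of $F$ avoids $T_0$ and meets the stem of a curve of $S$, then $\kappa(F)=O(\omega^8)$.

*Proof of Theorem 1.* We may assume that $\mathcal G$ is connected. We partition it recursively. Along each branch of the recursion there are connected families $C_0\supset C_1\supset\cdots$ and walls $T_0\subseteq T_1\subseteq\cdots$. The part removed at depth $g$ is
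$$G_g=\{c\in C_g:\ c\text{ meets }T_g\}.$$
Each component of $C_g\setminus G_g$ serves as $C_{g+1}$ on its own branch. Start with $C_0=\mathcal G$, and let $T_0$ be the segment from $o$ to the first base, so that $|G_0|=1$.

For $g\ge1$, the wall $T_g$ is the union of $T_{g-1}$, the stems of $G_{g-1}$ with respect to $T_{g-1}$, and the curves of a set $X_g$ chosen below.

The bases of $G_i$ lie in $T_{i+1}$, which $C_{i+2}$ avoids. By Lemma 5(3), we can write $G_i=L_i\cup R_i$ with $L_i<C_{i+2}<R_i$. We maintain the invariant that at most $2\omega+1$ of the families $L_i$ with $i\le g-2$ have a neighbour in $C_g$, and likewise for the $R_i$.

If exactly $2\omega+1$ of these $L_i$ have a neighbour in $C_g$, take every other one. This gives $\omega+1$ families ordered as in Lemma 7, with $U=C_g$. Put the resulting set $X$ into $X_g$. By Lemma 5(3), each $C_{g+1}$ then lies in one of the intervals of Lemma 7(2), so it has no neighbour in one of these families. Only the index $g-1$ is new at the next depth, so the invariant is preserved. Treat the right side in the same way.

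Finally, add to $X_g$ a curve of $G_{g-1}$ with a neighbour in $C_g$, so that $G_g\neq\emptyset$. All curves of $G_0,\dots,G_{g-1}$ meet $T_{g-1}$, so Lemma 7(1) shows that $T_g$ is a wall.

Each curve of $G_g$ avoids $T_{g-1}$, and either lies in $N(X_g)$ or meets a stem of $G_{g-1}$. By Lemma 5(2) and Proposition 8,
$$\kappa(G_g)\le 16\omega^3+1+\omega\cdot O(\omega^8)=O(\omega^9).$$
Adjacent parts lie on a common branch, and each part is adjacent to at most $4\omega+3$ earlier parts. Greedily assigning $4\omega+4$ disjoint palettes to the parts gives $\kappa(\mathcal G)=O(\omega^{10})$. ∎

## 5. Fences

A *$k$-fence* for a wall $T$ is a sequence of $k$-cliques $Q_1<\dots<Q_n$, labelled $Q_a=\{q_{a,1},\dots,q_{a,k}\}$, such that $\{q_{1,i},\dots,q_{n,i}\}$ is a chain for each $i$. *Gap $a$* is the interval between $Q_a$ and $Q_{a+1}$.

Define a digraph $D_a$ on $\{1,\dots,k\}$ by putting $i\to j$ when the stems of $q_{a,i}$ and $q_{a+1,j}$ are disjoint. It contains all loops.

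Let $y$ be a curve that avoids $T$ and is based in gap $a$. It *extends* the fence if it forms a clique with one curve from each pair $\{q_{a,i},q_{a+1,i}\}$. It has *type $(i,j)$* if it misses the stems of $q_{a+1,i}$ and $q_{a,j}$, and $j$ is reachable from $i$ in $D_a$.

**Lemma 9.** Consider curves that avoid $T$ and are based in gaps of a $k$-fence for $T$.

1. A curve that does not extend the fence has a type.
2. Suppose $z$ is in gap $c$, has type $(i,j)$, and meets the stem of $q_{a,i}$, where $a\le c$. Then fewer than $k$ of the gaps $a,\dots,c-1$ contain a curve of type $(i,j)$.
3. If no curve of a family $Y$ extends the fence, and the part of $Y$ in each gap has $\kappa\le\beta$, then $\kappa(Y)\le k^2(k+1)\beta$.

*Proof.* (1) Suppose $y$ is in gap $a$ and has no type. Let $J$ be the set of indices reachable in $D_a$ from some $i$ for which $y$ misses the stem of $q_{a+1,i}$. Then $y$ meets $q_{a,j}$ for all $j\in J$, and meets $q_{a+1,j}$ for all $j\notin J$. No arc leaves $J$, so these $k$ curves form a clique. Thus $y$ extends the fence.

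(2) For $a\le b\le c$, let $Z_b$ be the set of $l$ such that $z$ meets the stem of $q_{b,l}$. If $b<c$, $l\in Z_b$ and $l\to l'$ in $D_b$, then $l'\in Z_{b+1}$ by Lemma 5(1). In particular, $Z_a\subseteq\dots\subseteq Z_c$. All these sets therefore contain $i$ and omit $j$. Whenever $j$ is reachable from $i$ in $D_b$, some arc leaves $Z_b$, so $Z_{b+1}\neq Z_b$. This happens fewer than $k$ times.

(3) Fix a type $(i,j)$, and number consecutively the gaps that contain curves of $Y$ of this type. Suppose two such curves $x,z$ are adjacent and lie in gaps $a<c$. Since $x$ misses the stem of $q_{a+1,i}$, Lemma 5(1) shows that $z$ meets it. By (2), the numbers of the two gaps differ by at most $k$. So $k+1$ palettes, used cyclically, suffice for each of the $k^2$ types. ∎

## 6. Proof of Proposition 8

Call the nonempty stems of $S$ with respect to $T_0$ *pillars*. They stay fixed throughout. Their bases divide the axis into *cells*. A *region* is an interval formed by consecutive cells. It has at most two *bounding* pillars, and the pillars between its cells are *inner*.

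- **(P1)** If $y\in F$ meets a pillar, then it meets every pillar based between $y$ and that pillar.
- **(P2)** If $x,z\in F$ are adjacent, then every pillar based between them meets $x$ or $z$.
- **(P3)** The curves of $F$ meeting at least one of $n$ given pillars have $\kappa\le\lceil\log_2(n+1)\rceil$.

The first two statements follow from Lemma 5(1). For (P3), use one class for the curves meeting the median pillar. By (P1) and (P2), we can then recurse independently on its two sides.

We will partition $F$ into *groups*, each with $\kappa=O(\omega^4)$, and assign them $O(\omega^4)$ palettes so that adjacent groups get different palettes.

### 6.1 The procedure

The procedure is recursive. A *step* is applied to a region $I$ for which the set $U$ of unassigned curves of $F$ based in $I$ is nonempty. The words "earlier" and "later" refer to steps on one branch. A step receives:

- a wall $T\supseteq T_0$ that contains the bounding pillars of $I$ and is avoided by $U$;
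- a stack $\sigma_0,\dots,\sigma_{k-1}$ of *open* groups, where $1\le k\le\omega$.

Since $U\ne\emptyset$, (P1) shows that $I$ has at least two cells.

Each group $\sigma$ comes with a partition of the region in which it was opened into regions called *$\sigma$-windows*. For each open group $\sigma_i$, the region $I$ is a union of at least two $\sigma_i$-windows. Each $\sigma_{i+1}$-window is a union of $\sigma_i$-windows. A curve is *$\sigma$-long* if it meets a pillar separating two $\sigma$-windows, and *$\sigma$-short* otherwise.

The group $\sigma_0$ is a dummy with no members. Its windows are the cells, so all curves of $F$ are $\sigma_0$-long. The first step receives the whole axis, the wall $T_0$ and the stack $\sigma_0$.

Put $r_0=0$ and $r_k=4r_{k-1}+4$. A step has four parts.

**(1) Open a group.** Push a new group $\sigma=\sigma_k$. It has *depth* $k$ and is a *child* of its *parent* $\pi=\sigma_{k-1}$.

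The group receives a chain $S_k$, its *key*, as follows. Along a branch, divide the children of $\pi$ into *rounds* of $\omega$ consecutive children. At the start of a round, take all curves based in the current region that belong to earlier children of $\pi$. They meet the current wall by (O2) below. Partition them into $\omega$ chains, and use these in turn as the keys of the round.

Every $\pi$-window in $I$ that contains a base of $S_k$ becomes a $\sigma$-window. Every maximal run of the other $\pi$-windows in $I$ also becomes one $\sigma$-window.

**(2) Clean.** Partition the curves of $F$ that are based in $I$ and meet $T$ into $\omega$ chains, the *reference chains* of $\sigma$. A curve $y\in U$ is

- *$\sigma$-confined* if some reference chain contains curves $u<y<u'$, both based in the $\sigma$-window of $y$, such that $y$ misses $u^T$ and $u'^T$;
- *$\sigma$-linked* if it forms a clique with one curve from each of the keys $S_1,\dots,S_k$ of the stack, all based in $\sigma$-windows at most $r_k$ windows away from that of $y$.

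Assign to $\sigma$ every $\sigma$-long curve of $U$ that is $\sigma$-confined or is not $\sigma$-linked. By convention, every curve is $\sigma_0$-linked.

The keys on the stack come from groups of different depths, so they share no curve. Thus if $k=\omega$, no curve is $\sigma$-linked, and all $\sigma$-long curves of $U$ have now been assigned.

**(3) Cut and absorb.** Section 6.2 specifies a nonempty set $\Gamma_0$ of inner pillars of $I$, with $\log|\Gamma_0|=O(\omega^3)$, and a set $X$ of at most $16\omega^3$ curves. The set $T\cup\bigcup X$ will be a wall, and $X\cap U\subseteq N(X)$.

Form $\Gamma$ from $\Gamma_0$ as follows. Whenever a pillar of $\Gamma_0$ is inner to a $\sigma_i$-window, for some $i\le k$, add the bounding pillars of that window. If $k=\omega$, also add all pillars separating two $\sigma$-windows; no remaining curve of $U$ meets these.

*Absorb* every remaining curve of $U$ that meets a pillar of $\Gamma$ or lies in $N(X)$. That is, assign it to the first of $\sigma_1,\dots,\sigma_k$ for which it is short, or to $\sigma_k$ if there is none. By (P3),
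$$\text{the curves absorbed in one step have }\kappa=O(\omega^3).\tag{A}$$

**(4) Recurse.** Add the pillars of $\Gamma$ and the curves of $X$ to the wall. The pillars of $\Gamma$ divide $I$ into smaller regions. Apply a step to each such region $J$ that still has unassigned curves.

By the definition of $\Gamma$, for each $i$ the region $J$ is either a union of at least two $\sigma_i$-windows or lies in one $\sigma_i$-window. In the latter case, $\sigma_i$ is *closed* and removed from the stack on this branch. The removed groups form a final segment of the stack. They never include $\sigma_0$, and they include $\sigma_k$ if $k=\omega$. So the next step receives valid data.

The regions shrink, so the procedure terminates with every curve assigned. We record three observations. Call an earlier group other than $\sigma_0$ *present* at a step if it is open or has a member based in $I$.

**(O1)** *Every member of a child of $\pi$ is $\pi$-long and $\pi$-linked. If $\pi\ne\sigma_0$, it is not $\pi$-confined, and it avoids the wall received by the step that opened $\pi$.*

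The assignment rules make such a curve $\pi$-long. It was still unassigned after the cleaning for $\pi$, which gives the other assertions.

**(O2)** *Every member of a closed group that is based in $I$ meets $T$.*

Absorbed curves meet all later walls. A curve assigned while cleaning for a group $\tau$ is $\tau$-long. If $\tau$ is closed, then $I$ lies in one $\tau$-window, so this curve meets a bounding pillar of $I$ by (P1).

**(O3)** *At any step, each group has at most $2\omega$ present children.*

Suppose a child $\tau$ of $\pi$ is closed while $\pi$ is open. Then $I$ lies in a $\tau$-window containing at least two $\pi$-windows, so the key of $\tau$ has no base in $I$. Hence, by the start of round $n+2$, no child from round $n$ or earlier has a member based in the current region. Only children from the last two rounds can be present.

### 6.2 Choosing the cuts

Start with $X=\emptyset$ and with one arbitrary inner pillar in $\Gamma_0$. We add to these sets to maintain three invariants, all trivial at the first step. To *isolate* a cell or window is to add those of its bounding pillars that are inner to $I$. An isolated cell retains no unassigned curve.

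Put $D=2\omega^2(\omega+1)+\omega$ and $M=D+(D+1)\omega+1$.

**Invariant 1.** *At most $D$ groups are present.*

A step creates one group, and a group that ceases to be present never becomes present again. So we need to act only when exactly $D$ groups are present.

In that case more than $2\omega^2(\omega+1)$ of them are closed. By (O3), they have more than $\omega(\omega+1)$ distinct parents. At least $\omega+2$ of these parents have the same depth, and at most one of those is open. We can therefore choose closed groups $\pi_1,\dots,\pi_{\omega+1}$ of equal depth, opened in this order, each with a present closed child. Let $B_j$ be the set of members of the chosen child of $\pi_j$ that are based in $I$.

Scan the cells of $I$ from left to right, ending a *row* as soon as it contains a base from every $B_j$. Define
$$n_1=1,\qquad n_{j+1}=\bigl(\omega^j(j^3+1)+1\bigr)(n_j+1).$$

*Claim. For $j\le\omega+1$, any $n_j$ consecutive rows contain the bases of a clique with one curve from each of $B_1,\dots,B_j$.*

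This is clear for $j=1$. For the induction step, let $T'$ be the wall received when $\pi_{j+1}$ was opened. At that time $\pi_1,\dots,\pi_j$ and their children were closed. By (O2), every curve of $B_1\cup\dots\cup B_j$ lies in a reference chain of $\pi_{j+1}$. By (O1), the curves of $B_{j+1}$ avoid $T'$ and are not $\pi_{j+1}$-confined. Also, $I$ lies in one $\pi_{j+1}$-window.

Divide the $n_{j+1}$ rows into blocks of $n_j+1$ rows. Each block contains a clique as in the claim for $j$, followed by a curve of $B_{j+1}$. By the pigeonhole principle, we can select $j^3+2$ of these cliques so that, for each $l\le j$, their curves from $B_l$ lie in the same reference chain. They form a $j$-fence for $T'$, with a curve of $B_{j+1}$ in each of its $j^3+1$ gaps.

If one of these curves extends the fence, we are done. Otherwise, by Lemma 9(1), some $j+1$ of them have a common type $(l,l')$. Let $z$ be the last of these, in gap $c$. It misses the stem of $q_{c+1,l}$. Since it is not confined, it meets the stem of $q_{1,l}$. But $j$ earlier gaps contain curves of its type, contradicting Lemma 9(2). This proves the claim.

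There are therefore fewer than $n_{\omega+1}=2^{O(\omega^2\log\omega)}$ rows. Isolate the last cell of each row. Every region passed to a next step then contains no base of some $B_j$, which preserves Invariant 1.

Next, call an earlier group *left-hanging* if it is not present but has a member that is based to the left of $I$ and has a neighbour in $U$. Define *right-hanging* symmetrically.

**Invariant 2.** *At most $M$ groups are present or left-hanging, and at most $M$ are present or right-hanging.*

Consider the left side. An earlier group that is neither present nor left-hanging stays so. We thus need to act only when the count equals $M$. Then at least $(D+1)\omega+1$ groups are left-hanging.

Associate with each of them the interval of earlier steps consisting of the step that opened it and the steps at which it was present. By Invariant 1, each step lies in at most $D+1$ of these intervals. Since interval graphs are perfect, $\omega+1$ of the intervals are pairwise disjoint.

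List the corresponding groups chronologically. Let $A_i$ consist of the members of the $i$-th group that are based to the left of $I$ and have a neighbour in $U$. For $i<j$, the $i$-th group has no base in the region where the $j$-th was opened. That region contains $I$ and all bases of the $j$-th group. Hence
$$A_1<\dots<A_{\omega+1}<U.$$

Apply Lemma 7, add its set to $X$, and isolate the cells containing the bases of $p_1,\dots,p_m$. At each next step, one of these groups is no longer left-hanging. This preserves the invariant. Treat the right side symmetrically.

By (P2), every curve of every $A_i$ meets a bounding pillar of $I$, and hence meets $T$. Together with Lemma 7(1), this gives the promised properties of $X$.

**Invariant 3.** *For each open group $\tau$, its $\tau$-short members based in $I$ lie in $N(\Delta)$ for some set $\Delta$ of at most $\omega+16\omega^3$ curves.*

Let $E$ be the set of these members at the start of the step. For the newly opened group, take $E=\Delta=\emptyset$. Call a maximal run of $\tau$-windows in $I$ containing no base of $\Delta$ a *stretch*.

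Isolate each $\tau$-window in $I$ that contains a base of $\Delta$. For each stretch and each ordered pair $s,s'\in\Delta$, also isolate the first and last window of the stretch that contain a base of $(E\cap N(s))\setminus N(s')$, if any exist. Over all open groups, this adds $\omega^{O(1)}$ pillars.

Let $J$ be a next region in which $\tau$ stays open. It lies in one stretch and contains no isolated $\tau$-window. Choose a minimal $\Delta'\subseteq\Delta$ such that $N(\Delta')$ contains all curves of $E$ based in $J$.

We claim that $\Delta'$ is a clique. Suppose distinct $s,s'\in\Delta'$ are disjoint. By minimality, $J$ contains the base of some $y'\in E$ adjacent to $s'$ but not to $s$. It also contains the base of a curve of $E$ adjacent to $s$ but not to $s'$. By the choice of isolated windows, the stretch then contains such curves $y,y''$ on both sides of $J$.

By (P2), short curves in different windows are disjoint. So $y\cup s\cup y''$ is disjoint from $y'\cup s'$. This contradicts the crossing fact, because $y<y'<y''$ and $s'$ is based outside the stretch. Hence $|\Delta'|\le\omega$.

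A newly assigned $\tau$-short member based in $J$ meets no pillar of $\Gamma$, by (P1). It therefore lies in $N(X)$. Thus $\Delta'\cup X$ witnesses Invariant 3 in $J$.

This completes the choice of $X$ and $\Gamma_0$. As promised, $\log|\Gamma_0|=O(\omega^3)$.

### 6.3 Each group has $\kappa=O(\omega^4)$

Let $\sigma$ be a group of depth $k$ with parent $\pi$. We use the notation of the step that opened $\sigma$. Its members are of four kinds.

*Long confined curves.* Fix a reference chain. Let $x<z$ be confined by it in different windows. The chain contains curves $u,u'$ with $x<u<u'<z$ such that $x$ misses $u^T$ and $z$ misses $u'^T$. If $x$ and $z$ were adjacent, two applications of Lemma 5(1) would show that $z$ meets $u^T$ and then $u'^T$. So they are not adjacent. The long curves in one window each meet one of its two bounding pillars. Summing over the reference chains gives $\kappa\le2\omega$.

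*Long curves that are not linked.* Put $r=r_{k-1}$. By (O1), every $s\in S_k$ lies in a clique with one curve from each of $S_1,\dots,S_k$, based within $r$ $\pi$-windows of $s$. Of any two consecutive $\sigma$-windows, one contains a base of $S_k$. Hence any $2r+2$ consecutive $\sigma$-windows contain all bases of such a clique.

Divide the $\sigma$-windows into blocks of $2r+2$, with the last block possibly incomplete, and choose such a clique in each complete block. The cliques in the odd blocks form a $k$-fence for $T$, and so do those in the even blocks.

By (P1) and (P3), the long curves in one block have
$$\kappa\le\beta:=\lceil\log_2(2r+4)\rceil=O(\omega).$$
All but at most three blocks lie between two complete blocks. A curve in such a block that extends the fence of the opposite parity is $\sigma$-linked, since $r_k=4r+4$. By Lemma 9(3), the curves of this kind have
$$\kappa\le\bigl(2k^2(k+1)+3\bigr)\beta=O(\omega^4).$$

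*Long absorbed curves.* These are assigned to $\sigma$ only in the step that opens it. They have $\kappa=O(\omega^3)$ by (A).

*Short absorbed curves.* By (P2), it suffices to consider one $\sigma$-window. Take the last step whose region contains this window and during which $\sigma$ is on the stack. The curves assigned before that step have $\kappa=O(\omega^3)$ by Invariant 3. Those assigned in that step have $\kappa=O(\omega^3)$ by (A).

### 6.4 Assigning palettes

Take $2M+1=O(\omega^4)$ disjoint palettes. When a group is opened, give it a palette used by no present or hanging group. Invariant 2 makes this possible.

Suppose adjacent curves $x,y$ belong to different groups $\tau,\tau'$, respectively. By (P2), unassigned curves passed to different regions are disjoint. So $x$ and $y$ were assigned on a common branch, and their groups were opened on that branch. Say $\tau$ was opened first.

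At the step that opened $\tau'$, we had $y\in U$. If $\tau$ was then open, it was present. If it was closed, then $x$ had already been assigned, so $\tau$ was present or hanging. In both cases the palettes differ.

Thus $\kappa(F)\le(2M+1)\cdot O(\omega^4)=O(\omega^8)$. This proves Proposition 8, and with it Theorems 1 and 2. ∎

## 7. Staircases and the lower bound

*Proof of Theorem 3.* Let $g_k(\omega)$ be the largest chromatic number of a family of grounded $k$-staircases with clique number at most $\omega$. Clearly $g_1=1$. Let $k\ge2$.

We first extend the flattening argument of [2]. For distinct staircases, write $v\prec y$ if some horizontal segment of $v$ meets the first segment of $y$ and its projection onto the axis contains the projection of all of $y$. This relation is transitive, because every horizontal segment of $y$ is at least as high as the top of its first segment. It is thus a strict partial order whose totally ordered subsets are cliques. Partition the family into $\omega$ antichains.

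Fix $v$ in one antichain. Consider the at most $k+1$ lines that contain a segment of $v$ or pass vertically through its last point. Every neighbour $y$ of $v$ in the antichain crosses one of these lines with a segment other than its first. Indeed, if the first segment of $y$ meets a horizontal segment of $v$, then $y$ extends beyond the right end of that segment, since $v\not\prec y$.

Fix one of the lines, and cut the staircases that cross it in this way at the crossing point. The initial parts can be properly coloured with $\omega$ colours by Lemma 5(2), using a wall that runs along the line. The final parts lie on the other side of the line and, up to reflection, are grounded $(k-1)$-staircases. A product colouring uses at most $\omega g_{k-1}(\omega)$ colours.

Each antichain therefore has $\xi\le(k+1)\omega g_{k-1}(\omega)$. Theorem 1 gives
$$g_k(\omega)\le C(k+1)\,\omega^{12}g_{k-1}(\omega),$$
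and the result follows by induction. ∎

*Proof of Proposition 4.* We use a grounded version of the substitution construction of Larman, Matoušek, Pach and Törőcsik [5]. The five segments
$$(-9,0)(1,5),\quad(-4,0)(1,15),\quad(4,0)(-1,15),\quad(9,0)(-1,2),\quad(0,0)(0,6)$$
form a 5-cycle, and all their intersections are proper crossings. Small perturbations therefore preserve their adjacencies.

For $\varepsilon,\eta>0$, the projective map
$$(x,y)\mapsto\Bigl(\frac{\varepsilon x}{y+\eta},\ \frac{y}{y+\eta}\Bigr)$$
preserves grounded segments and their intersections. Choosing first $\eta$ and then $\varepsilon$ small brings all members of any given family arbitrarily close to the segment $(0,0)(0,1)$. An affine map preserving the axis then brings them close to any prescribed grounded segment.

We can thus replace each of the five segments by a copy of any given family. Starting from one segment and doing this $m$ times gives $5^m$ segments with clique number and independence number both equal to $2^m$. Hence $\chi\ge(5/2)^m=\omega^{\log_2(5/2)}$. ∎

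## References

1. J. Davies, Improved bounds for colouring circle graphs, *Proc. Amer. Math. Soc.* 150 (2022).
2. J. Davies, T. Krawczyk, R. McCarty, B. Walczak, Grounded L-graphs are polynomially χ-bounded, *Discrete Comput. Geom.* 70 (2023); arXiv:2108.05611.
3. J. Davies, R. McCarty, Circle graphs are quadratically χ-bounded, *Bull. London Math. Soc.* 53 (2021); arXiv:1905.11578.
4. L. Feuilloley, M. Habib, A. Sorondo, Constrained intersection representations and forbidden patterns, arXiv:2611.16849 (2026).
5. D. Larman, J. Matoušek, J. Pach, J. Törőcsik, A Ramsey-type result for convex sets, *Bull. London Math. Soc.* 26 (1994).
6. M. Lasoń, P. Micek, A. Pawlik, B. Walczak, Coloring intersection graphs of arc-connected sets in the plane, *Discrete Comput. Geom.* 52 (2014); arXiv:1310.7558.
7. A. Rok, B. Walczak, Outerstring graphs are χ-bounded, *SIAM J. Discrete Math.* 33 (2019), 2181–2199; arXiv:1312.1559.
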